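\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\title{Exact positivity regions for extensions\\ of the Askey--Gasper function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1977 Askey and Gasper found the exact range of exponents $\beta$ for which $(1-x-y-z+4xyz)^{-\beta}$ has nonnegative Taylor coefficients. We solve this problem in any number of variables: for $\beta>0$, the series $(1-x_1-\dots-x_d+cx_1\cdots x_d)^{-\beta}$ has nonnegative coefficients if and only if $c\le(\beta+1)\cdots(\beta+d-1)$ and $c\le(d-1)^{d-1}$. The case $\beta=1$ is the Gillis--Reznick--Zeilberger conjecture, which Yu proved for $d\ge8$. Our proof includes the reduction to diagonal coefficients that was announced without proof in 1983. In three variables we also determine when $1/(1-e_1+ae_2+be_3)$ has a nonnegative diagonal. This settles a conjecture of Straub and Zudilin and a conjecture of Baryshnikov, Melczer, Pemantle and Straub.
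\end{abstract}

\section{Introduction}

A power series is \emph{nonnegative}, or \emph{positive}, if all its coefficients are. Its \emph{diagonal} is the sequence of coefficients whose indices are all equal. The problem of finding the exponents $\beta>0$ for which the power $P^{-\beta}$ of a polynomial is nonnegative goes back to Szeg\H o \cite{szego}; see \cite{ss} for its history. Let $e_k$ denote the elementary symmetric polynomials in $x_1,\dots,x_d$. For $d=3$, Askey and Gasper \cite{ag} showed that $(1-e_1+4e_3)^{-\beta}$ is nonnegative exactly when $\beta\ge(\sqrt{17}-3)/2$.

Their polynomial lies in two much studied families. Gillis, Reznick and Zeilberger \cite{grz} introduced $1-e_1+ce_d$ and conjectured that its reciprocal is nonnegative for $c=d!$ and $d\ge4$. Straub \cite{straub} introduced $1-e_1+ae_2+be_3$ in three variables. The region in which its reciprocal has a nonnegative diagonal is the subject of \cite[Conjecture 3.3]{sz} and \cite[Conjecture 6]{bmps}.

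Our main result solves the exponent problem for the first family. Write $(x)_k=x(x+1)\cdots(x+k-1)$.

\begin{thmA}[Theorem \ref{thm:main}]
Let $d\ge2$, $\beta>0$ and $c\in\mathbb R$. The series $(1-e_1+ce_d)^{-\beta}$ is nonnegative if and only if
\[
c\le\min\{(\beta+1)_{d-1},\ (d-1)^{d-1}\}.
\]
\end{thmA}

The first bound says that the coefficient of $x_1\cdots x_d$ is nonnegative. The second says that $1-dx+cx^d$ has a positive zero. For instance, $(1-x-y-z-w+27xyzw)^{-\beta}$ is nonnegative exactly when $(\beta+1)(\beta+2)(\beta+3)\ge27$, that is, for $\beta\ge1.111\ldots$

For the second family we prove the two conjectures just cited. Put
\[
b_*(a)=2-3a+2(1-a)^{3/2}\quad(a\le1),\qquad b_*(a)=-a^3\quad(a\ge1).
\]

\begin{thmB}[Theorem \ref{thm:three}]
Let $d=3$ and $a,b\in\mathbb R$. The diagonal of $1/(1-e_1+ae_2+be_3)$ is nonnegative if and only if $b\le\min\{6(1-a),\,b_*(a)\}$.
\end{thmB}

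The case $\beta=1$ of Theorem A is largely known. Yu \cite{yu} proved it for $d\ge8$ and indicated, without details, an extension to smaller $d$. The computer proofs of Kauers \cite{kauers} and Pillwein \cite{pillwein} treat the diagonal. For the other coefficients they rely on \cite[Proposition 3]{grz}, whose proof was omitted. The new content of Theorem A is the sharp bound for every exponent, together with a proof of that reduction (Proposition \ref{prop:red}). Table \ref{tab} lists the earlier results.

\begin{table}[t]
\centering
\caption{Results on $(1-e_1+ce_d)^{-\beta}$.}\label{tab}
\smallskip
\begin{tabular}{@{}lll@{}}
Source & Parameters & Coefficients\\\hline
Theorem A & all $d,\beta,c$ & all\\
Askey--Gasper \cite{ag} & $d=3$, $c=4$, all $\beta$ & all\\
Kauers \cite{kauers}, Pillwein \cite{pillwein} & $4\le d\le17$, $\beta=1$, $c=d!$ & diagonal\\
Baryshnikov et al.\ \cite{bmps} & $d\ge4$, $\beta=1$, $c\ne(d-1)^{d-1}$ & asymptotically, near the diagonal\\
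Yu \cite{yu} & $d\ge8$, $\beta=1$, $c=d!$ & all
\end{tabular}
\end{table}

\emph{Related work.} The method for Theorem A comes from Polzer's criterion for nonnegative linearization \cite{polzer}. He changes basis so that the unknowns satisfy a recurrence in which only moves of one parity can be negative, and he dominates those moves by two-step detours. A related domination appears in Lorenz's test for inverse positivity \cite{lorenz}. Here the basis consists of rational functions, and Jensen's inequality does the work that log-concavity does in \cite{polzer}. Yu's proof is different and rests on real-rooted polynomials. A proof of the Askey--Gasper theorem by a recurrence is given in \cite{grz}. Bernardoff \cite{bern} characterizes the multiaffine $P$ for which $P^{-\beta}$ is nonnegative for all $\beta>0$ at once; this corresponds to the limit $\beta\to0$ in Theorem A.

In Theorem B, necessity follows from \cite{bmps} and sufficiency for $0\le a\le1$ from \cite{straub}. We prove sufficiency for $a<0$ and for $a>1$. We do not prove Straub's stronger conjecture, which concerns the off-diagonal coefficients as well (Section \ref{sec:limits}).

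\section{Setting}

Fix $d\ge2$ and $\beta>0$, and put $D=d-1$. Let $\varepsilon_i$ be the unit vectors, $\one=(1,\dots,1)$ and $|n|=\sum n_i$. Let $f(n)$ be the coefficient of $x^n$ in $(1-e_1+ce_d)^{-\beta}$, with $f(n)=0$ if some $n_i<0$. The binomial series gives
\begin{equation}\label{eq:f}
f(n)=\sum_{j=0}^{\min n_i}T_j,\qquad T_j=(-c)^j\frac{(\beta)_{|n|-Dj}}{j!\,\prod_i(n_i-j)!}.
\end{equation}
In particular $f(\one)=\beta\big((\beta+1)_D-c\big)$. For $n\in\mathbb N^d$ we have $f(n)>0$ if $c\le0$ or if some $n_i=0$.

\begin{lemma}[Three-term relation]
If $n\in\mathbb N^d$, $n_i\ge1$ and $M=\beta+|n|-1$, then
\begin{equation}\label{eq:three}
Mf(n-\varepsilon_i)=n_if(n)+c\,(M-Dn_i)\,f(n-\one).
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{eq:f} we have $M-Dj\ge\beta>0$, and
\[
f(n-\varepsilon_i)=\sum_jT_j\frac{n_i-j}{M-Dj},\qquad cf(n-\one)=\sum_jT_j\frac{-j}{M-Dj}.
\]
Now use $M(n_i-j)=n_i(M-Dj)-j(M-Dn_i)$.
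\end{proof}

\begin{proposition}[Reduction to the diagonal]\label{prop:red}
If $f(L\one)\ge0$ for all $L$, then $f(n)\ge0$ for all $n$. If in addition $c\le D^D$ and $f(L\one)>0$ for $L\ge2$, then $f(n)>0$ for all $n\in\mathbb N^d\setminus\{\one\}$.
\end{proposition}
\begin{proof}
We may assume $c>0$. We use induction on $L=\max n_i$; the cases $L\le1$ are clear. Let $L\ge2$ and $M=\beta+|n|-1$.

Suppose $M\le DL$, and choose $i$ with $n_i=L$. By \eqref{eq:three},
\[
Lf(n)=Mf(n-\varepsilon_i)+c\,(DL-M)f(n-\one).
\]
The point $n-\one$ has smaller maximum. The point $n-\varepsilon_i$ either has smaller maximum or belongs to the present case. So induction on $|n|$ gives $f(n)\ge0$.

Suppose $M>DL$ and $n\ne L\one$. Choose $i$ with $n_i<L$ and apply \eqref{eq:three} at $n'=n+\varepsilon_i$:
\[
(M+1)f(n)=n_i'f(n')+c\,(M+1-Dn_i')f(n'-\one).
\]
Both weights are positive, and $n'-\one$ has smaller maximum. The point $n'$ is $L\one$ or belongs to the present case. So downward induction on $|n|$ gives $f(n)\ge0$.

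Under the additional hypotheses, the same inductions show that the first term on each right side is positive. The one exception is $n=\one+\varepsilon_i$ in the first case, when $f(\one)=0$. Then $(\beta+1)_D=c\le D^D$ forces $\beta+1<D$. Hence $M<2D$, and the second term is positive.
\end{proof}

For integers $\ell\le L$ we write
\[
[\ell,L]\varphi=\sum_{s=\ell}^L\frac{(-1)^{L-s}\varphi(s)}{(s-\ell)!\,(L-s)!}
\]
for the divided difference at the nodes $\ell,\ell+1,\dots,L$. It equals $1$ for a monic polynomial of degree $L-\ell$. Multiplying $\varphi$ by $s-\ell$ or by $s-L$ deletes the corresponding node. For arbitrary nodes $t_0,\dots,t_k$, the Hermite--Genocchi formula states that the divided difference of $h$ is $\E h^{(k)}(\xi)/k!$, where $\xi$ is a convex combination of the nodes with weights uniformly distributed on the simplex.

\section{The exact region in $d$ variables}

\begin{theorem}\label{thm:main}
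The series $(1-e_1+ce_d)^{-\beta}$ is nonnegative if and only if
\begin{equation}\label{eq:cond}
c\le\min\{(\beta+1)_D,\ D^D\}.
\end{equation}
In that case every coefficient is positive, except that $f(\one)=0$ when $c=(\beta+1)_D$.
\end{theorem}

Until the proof of the theorem we assume \eqref{eq:cond}, $c>0$ and $D\ge2$. We put $\lambda=c/D^D\in(0,1]$.

\paragraph{Outline of the proof.}
By Proposition \ref{prop:red} only the diagonal matters. (1) Expansion in a rational basis gives a recurrence for the diagonal, with one move $\ell\to L$ for each $\ell<L$ (Lemma \ref{lem:rec}). (2) The weight of a move is an average of an explicit function, which is nonnegative when $L-\ell$ is odd (Lemma \ref{lem:avg}). (3) Condition \eqref{eq:cond} makes the remaining weights nonnegative, except possibly for moves $1\to L$ of even length (Lemma \ref{lem:jensen}). (4) Such a move is dominated by the detour $1\to L-1\to L$, whose steps have odd length (Lemma \ref{lem:detour}).

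\paragraph{The diagonal recurrence.}
For $L\ge1$ put
\[
u_L=\frac{L\,f(L\one)}{(cD)^L},\qquad v_L=\frac{(\beta+dL-1)\,f(L\one-\varepsilon_1)}{(cD)^L}.
\]
Then $u_1\ge0$ and $v_1>0$. For $L\ge2$, relation \eqref{eq:three} at $L\one$ reads
\begin{equation}\label{eq:uv}
v_L=u_L+\kappa_Lu_{L-1},\qquad\kappa_L=\frac{\beta+L-1}{D(L-1)}.
\end{equation}
For $1\le\ell\le L$ and $s\ge1$ define
\[
H_{L,\ell}(s)=s^D\,\frac{\prod_{i=\ell}^{L-1}\big(s+\frac{\beta+i}D\big)}{\prod_{i=L-D}^{L-1}\big(s+\frac{\beta+i}D\big)},\qquad
\gamma_{L,\ell}=1-\lambda\,[\ell,L]H_{L,\ell}.
\]

\begin{lemma}\label{lem:rec}
For $L\ge1$ we have $u_L=\sum_{\ell=1}^L\gamma_{L,\ell}\,v_\ell$.
\end{lemma}
\begin{proof}
Let $\Psi(s)=(\beta)_{Ds}/(s!^Dc^s)$ and $Q_L(s)=D^{-L}(\beta+Ds)_L$, and put $G_L=Q_L\Psi$. The polynomial $Q_L$ is monic of degree $L$. Substituting $j=L-s$ in \eqref{eq:f} gives
\[
u_L=L\,[0,L]G_L,\qquad v_L=\frac{\beta+dL-1}D\,[1,L]G_{L-1}.
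\]
Since $Q_L-(s-L)Q_{L-1}=\frac{\beta+dL-1}DQ_{L-1}$, the second formula telescopes to $[1,L]G_L=v_1+\dots+v_L$.

The functions $B_\ell(s)=(s-1)\cdots(s-\ell+1)/Q_\ell(s)$, $1\le\ell\le L$, form a triangular basis of the functions on $\{1,\dots,L\}$. The number $[1,j](Q_jB_\ell)$ is $1$ for $j\ge\ell$ and $0$ for $j<\ell$. Hence $\Psi=\sum_\ell v_\ell B_\ell$ on this set. (This is an inversion of Gould--Hsu type \cite{gh}.) Finally, $G_L(s-1)=\lambda H_{L,L}(s)G_L(s)$, so
\begin{align*}
u_L&=[1,L]G_L-[0,L-1]G_L=[1,L]\big((1-\lambda H_{L,L})Q_L\Psi\big)\\
&=\sum_{\ell=1}^Lv_\ell\,[\ell,L]\big((1-\lambda H_{L,L})Q_L/Q_\ell\big).
\end{align*}
Here $Q_L/Q_\ell$ is monic of degree $L-\ell$, and $H_{L,L}Q_L/Q_\ell=H_{L,\ell}$.
\end{proof}

Put $\pi_L=1-\gamma_{L,L}=\lambda H_{L,L}(L)>0$. By \eqref{eq:uv}, for $L\ge2$ the lemma becomes
\begin{equation}\label{eq:moves}
\pi_Lu_L=(1-\pi_L)\kappa_Lu_{L-1}+\sum_{\ell=1}^{L-1}\gamma_{L,\ell}\,v_\ell.
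\end{equation}
For example, $d=4$, $\beta=1$, $c=24$ give $u_1=0$, $v_1=\frac13$, $\pi_2=\frac47$ and $\gamma_{2,1}=\frac17$. Thus $u_2=\frac1{12}$ and $f(2,2,2,2)=216$, in agreement with \eqref{eq:f}.

\paragraph{The weights as averages.}
Let $k=L-\ell$. If $k\ge D$, then $H_{L,\ell}$ is a monic polynomial of degree $k$, so $\gamma_{L,\ell}=1-\lambda\ge0$. If $k<D$, put $m=D-k$ and
\[
\Phi(w)=\Phi_{L,\ell}(w)=1-[\ell,L]\frac{s^D}{(s+w/D)^m}\qquad(w>-D).
\]
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and put
\[
W=W_{L,\ell}=\beta+\ell-1-(U_1+\dots+U_{m-1})\ \ge\ \beta+L-D.
\]
Let $\xi$ be the Hermite--Genocchi variable of the nodes $1/\ell,\dots,1/L$. Thus $0<\xi\le1/\ell$, and $\bar\xi=\E\xi$ is the mean of these nodes.

\begin{lemma}\label{lem:avg}
Let $k<D$. Then $H_{L,\ell}(s)=\E\,s^D(s+W/D)^{-m}$, and therefore $\gamma_{L,\ell}=1-\lambda+\lambda\E\Phi(W)$. Moreover $\Phi(0)=0$, $\Phi(\infty)=1$ and
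\begin{equation}\label{eq:phi}
\Phi'(w)=Kw^k\,\E(1+\xi w/D)^{-D-1},\qquad K=\frac m{D^{k+1}}\binom Dk\frac{(\ell-1)!}{L!}.
\end{equation}
In particular $\Phi>0$ on $(0,\infty)$, and $\Phi\ge0$ on $(-D,\infty)$ if $k$ is odd.
\end{lemma}
\begin{proof}
Integrating in one variable at a time gives
\begin{equation}\label{eq:unif}
\E(y-U_1-\dots-U_{m-1})^{-m}=\frac1{y(y-1)\cdots(y-m+1)}\qquad(y>m-1).
\end{equation}
Take $y=Ds+\beta+\ell-1$ to get the first claim. The values at $0$ and $\infty$ are immediate. With $h(t)=(1+tw/D)^{-m-1}$ we have $\Phi'(w)=\frac mD[\ell,L]\big(s^{k-1}h(1/s)\big)$. For nodes $s_0,\dots,s_k$ and $t_i=1/s_i$,
\[
\frac{s_i^{k-1}}{\prod_{j\ne i}(s_i-s_j)}=\frac{(-1)^kt_0\cdots t_k}{\prod_{j\ne i}(t_i-t_j)}.
\]
The Hermite--Genocchi formula now gives \eqref{eq:phi}, since $(m+1)_k/k!=\binom Dk$.
\end{proof}

The sign for odd $k$ is a relative of Hunter's theorem that complete symmetric functions of even degree are nonnegative \cite{hunter}. For even $k$ we need \eqref{eq:cond}. Call $L$ \emph{exceptional} if $L$ is odd, $L\ge3$ and $\beta+L<D$.

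\begin{lemma}\label{lem:jensen}
Let $k<D$ and $w_0=\ell-1+k/2$. Then $\gamma_{L,\ell}\ge\Phi(w_0)\ge0$, unless $\ell=1$ and $L$ is exceptional.
\end{lemma}
\begin{proof}
Put $z(w)=(1+(w-w_0)/D)^{-D}$ for $w>w_0-D$. The variable $W-w_0$ is the conditional expectation of $\beta-U_1-\dots-U_{D-1}$ given $U_1,\dots,U_{m-1}$. By Jensen's inequality, \eqref{eq:unif} and \eqref{eq:cond},
\begin{equation}\label{eq:z}
\E z(W)\le D^D/(\beta+1)_D\le1/\lambda.
\end{equation}
If $\ell=1$ and $k\ge2$ is even, let $I=[0,\infty)$; in this case $\beta+L\ge D$ by hypothesis. Otherwise let $I=(w_0-D,\infty)$. In both cases $I$ contains $w_0$ and the range of $W$. On $I$ consider
\[
r(w)=\frac{\Phi'(w)}{-z'(w)}=Kw^k\,\E\Big(\frac{D+w-w_0}{D+\xi w}\Big)^{D+1},\qquad\theta=r(w_0)\ge0.
\]
We claim that $r\le\theta$ to the left of $w_0$ and $r\ge\theta$ to the right.

The fraction is positive and nondecreasing in $w$, because $0<\xi\le1$ and $w_0\ge0$. This proves the claim for $w\ge0$, and for all $w$ if $k=0$. If $k$ is odd and $w<0$, then $r(w)<0$. It remains to treat $w=-y<0$ with $\ell\ge2$ and $k\ge2$ even. Here $\xi\le\frac12$ and $w_0\ge(k+2)/2$, and the fraction is at most $1-(w_0+y/2)/D$. With $\nu=1+1/D$, the bound $1+x\le e^x$ and Jensen's inequality give
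\[
r(-y)\le Ky^ke^{-\nu(w_0+y/2)},\qquad\theta\ge Kw_0^ke^{-\nu\bar\xi w_0}.
\]
Since $\nu\ge1$ and $y^ke^{-y/2}\le(2k/e)^k$, we obtain $r(-y)/\theta\le(4/e)^ke^{-(1-\bar\xi)w_0}$. Now $\bar\xi\le\log(k+2)/(k+1)$, and $\frac23\log x\le\frac23+\frac x{10}$ by the tangent at $x=e^2$. Therefore
\[
(1-\bar\xi)w_0\ge\frac{k+2}2-\frac23\log(k+2)\ge\frac{2k}5.
\]
As $4/e<e^{2/5}$, the claim follows.

By the claim, $\Phi+\theta z$ attains its minimum on $I$ at $w_0$, so $\Phi+\theta z\ge\Phi(w_0)+\theta$. Letting $w\to\infty$ shows that $1-\theta\ge\Phi(w_0)$. Taking expectations at $w=W$ and using \eqref{eq:z},
\[
\gamma_{L,\ell}\ge1-\lambda+\lambda(\Phi(w_0)+\theta)-\theta=(1-\lambda)(1-\theta)+\lambda\Phi(w_0)\ge\Phi(w_0).\qedhere
\]
\end{proof}

\paragraph{The detour.}
\begin{lemma}\label{lem:detour}
If $L$ is exceptional, then
\[
\gamma_{L,1}+\kappa_L\gamma_{L-1,1}\ge0\qquad\text{and}\qquad\gamma_{L,L-1}>\kappa_L(\pi_L+\pi_{L-1}-1).
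\]
\end{lemma}
\begin{proof}
Put $\omega=(\beta+L-1-D)/D$. Then $H_{L,1}=(s+\omega)H_{L-1,1}$ and $s+\omega+\kappa_L(s-L)=(1+\kappa_L)(s-1)$. Hence
\[
[1,L]H_{L,1}+\kappa_L[1,L-1]H_{L-1,1}=(1+\kappa_L)\,[2,L]H_{L-1,1}.
\]
The pairs $(L-1,1)$ and $(L,2)$ have the same odd $k=L-2$. So Lemma \ref{lem:avg} gives $[2,L]H_{L-1,1}=1-\E\Phi_{L,2}(W_{L-1,1})\le1$. This proves the first inequality.

Lemma \ref{lem:jensen} with $k=0$ gives $\pi_j\le(1+\frac{j-1}{jD})^{-D}$, a bound that decreases in $j$ and in $D$. If $L\ge5$, then $D\ge6$, so $\pi_L$ and $\pi_{L-1}$ are at most $(8/9)^6<\frac12$. Since $\gamma_{L,L-1}\ge0$, the second inequality holds.

If $L=3$, then $D\ge4$, so $\pi_2+\pi_3\le(8/9)^4+(6/7)^4<\frac76$. Also $\kappa_3<\frac{D-1}{2D}$. For $(L,\ell)=(3,2)$ we have $K=\frac{D-1}{6D}$, $\bar\xi=\frac5{12}$ and $w_0=\frac32$. Bernoulli's inequality in \eqref{eq:phi}, with $1+1/D\le\frac54$, gives
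\[
\gamma_{3,2}\ge\Phi(\tfrac32)\ge\frac{D-1}{6D}\int_0^{3/2}w\Big(1-\frac{25}{48}w\Big)dw=\frac{D-1}{6D}\cdot\frac{69}{128}>\frac{\kappa_3}6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the series is nonnegative. Then $f(\one)\ge0$ gives $c\le(\beta+1)_D$. The series $(1-dx+cx^d)^{-\beta}$ is also nonnegative and has a finite radius of convergence. By Pringsheim's theorem $1-dx+cx^d$ has a zero $x>0$. Hence $c=(dx-1)/x^d\le D^D$.

Conversely, assume \eqref{eq:cond}. The case $c\le0$ is clear. For $d=2$, write the polynomial as $(1-x_1)(1-x_2)-(1-c)x_1x_2$ and expand in powers of $1-c\ge0$. Now let $c>0$ and $D\ge2$. We show by induction that $u_L>0$ for $L\ge2$. By \eqref{eq:uv}, this also gives $v_L\ge u_L>0$.

If $L$ is not exceptional, all weights in \eqref{eq:moves} are nonnegative, and $\gamma_{L,L-1}v_{L-1}>0$ by Lemma \ref{lem:jensen}. So $u_L>0$.

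If $L$ is exceptional, then $L-1$ is not. Equation \eqref{eq:moves} at level $L-1$ therefore gives $\gamma_{L-1,1}v_1\le\pi_{L-1}u_{L-1}$. By Lemma \ref{lem:detour}, $\gamma_{L,1}v_1\ge-\kappa_L\pi_{L-1}u_{L-1}$. All other weights at level $L$ are nonnegative, so
\[
\pi_Lu_L\ge\big(\kappa_L(1-\pi_L-\pi_{L-1})+\gamma_{L,L-1}\big)u_{L-1}>0.
\]
Proposition \ref{prop:red} completes the proof.
\end{proof}

\begin{corollary}[The Askey--Gasper threshold in $d$ variables]
For $d\ge3$ let $\beta_d$ be the positive solution of $(\beta+1)_{d-1}=(d-1)^{d-1}$. For $\beta>0$, the series $(1-e_1+(d-1)^{d-1}e_d)^{-\beta}$ is nonnegative if and only if $\beta\ge\beta_d$.
\end{corollary}

This is the case $c=D^D$. The first values are $\beta_3=(\sqrt{17}-3)/2$, $\beta_4=1.111\ldots$ and $\beta_5=1.657\ldots$

\begin{corollary}[The Gillis--Reznick--Zeilberger function]
For every $d\ge4$, all coefficients of $1/(1-e_1+d!\,e_d)$ are positive, except that of $x_1\cdots x_d$, which is zero.
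\end{corollary}
\begin{proof}
We have $(2)_D=d!\le2d(d-1)^{d-3}<(d-1)^{d-1}$.
\end{proof}

\section{The diagonal in three variables}

Let $d=3$ and $h_{a,b}=1/(1-e_1+ae_2+be_3)$. Put $X=e_3$, and let $\delta(X)=\sum_n\delta_nX^n$ be the diagonal part of $h_{a,b}$.

\begin{theorem}\label{thm:three}
All $\delta_n$ are nonnegative if and only if $b\le\min\{6(1-a),b_*(a)\}$. In that case they are positive, except that $\delta_1=0$ when $b=6(1-a)$. For $a\ge1$, the diagonal is positive if and only if $b\le-a^3$.
\end{theorem}

We use two earlier results. By \cite[Theorem 7]{bmps}, infinitely many $\delta_n$ are negative if $a\ge-3$ and $b>b_*(a)$. By \cite{straub} (see \cite[Example 3.1]{sz}), $h_{a,b_*(a)}$ is positive for $0\le a<1$.

Write $F_j(x)={}_2F_1(\frac13,\frac23;j+1;x)$, and put
\[
P=1+bX,\qquad Y=1-a-a(a^2+b)X.
\]
Hypergeometric formulas for diagonals of this kind are known \cite{abkm}. We include a short proof of the one we need.

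\begin{lemma}\label{lem:diag}
We have $\delta(X)=P^{-1}F_0(27XY/P^3)$.
\end{lemma}
\begin{proof}
The coefficients on both sides are polynomials in $a$ and $b$, so we may assume $a<0$. Then $-a/h_{a,b}=Y-\prod_i(1-ax_i)$, and near the origin
\[
h_{a,b}=-a\sum_{N\ge0}Y^{-N-1}\prod_i(1-ax_i)^N.
\]
With $t=-a^3X$, the diagonal part of the product is
\[
\sum_j\binom Nj^3t^j=\sum_i\frac{(3i)!}{i!^3}\binom{N+i}{3i}t^i(1+t)^{N-2i},
\]
by MacMahon's identity \cite{macmahon}. Summation over $N$ gives
\[
\delta(X)=-a\sum_i\frac{(3i)!}{i!^3}\frac{(tY)^i}{(Y-1-t)^{3i+1}},
\]
and $Y-1-t=-aP$.
\end{proof}

For $a<0$ we apply Ramanujan's cubic transformation, as Straub and Zudilin did for Szeg\H o's function \cite[Lemma 3.6]{sz}. This requires the signs of the coefficients of a cube root. Once more, one parity is automatic and the other has to be dominated.

\begin{lemma}\label{lem:cube}
Let $a<0$ and $0<b\le\min\{6(1-a),b_*(a)\}$. Then
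\[
S:=(P^3-27XY)^{1/3}=1-\big(9(1-a)-b\big)X-\sum_{k\ge0}m_kX^{k+2},
\]
where all $m_k\ge0$ and $m_0,m_1>0$.
\end{lemma}
\begin{proof}
Put $s=\sqrt{1-a}>1$, so that $b_*(a)=2s^3+3s^2-1$. The cubic $g(t)=t^3-3t^2+3at+b$ has $g(0)>0$ and $g(1+s)=b-b_*(a)\le0$. So its zeros satisfy $t_1\ge1+s\ge t_2>0>t_3$. Also $t_2<3$. This is clear for $s<2$, and for $s\ge2$ it follows from $g(3)=9a+b\le6+3a<0$. Hence $t_1+t_3=3-t_2>0$. Put $r_i=t_i^3$, so that $r_1>|r_3|$.

Multiply the identity $\prod_i(1-t_ix)=1-3x+3ax^2+bx^3$ over the three cube roots $x$ of $X$. The result is $\prod_i(1-r_iX)=P^3-27XY$. Thus
\[
\chi(r):=\prod_i(r-r_i)=r^3-E_1r^2+E_2r+b^3,
\]
with $E_1=27s^2-3b>0$ and $E_2=3b^2+27a(a^2+b)$. The function $\prod_i(\zeta-r_i)^{1/3}-\zeta+E_1/3$ is analytic off $[r_3,r_1]$ and vanishes at infinity. Cauchy's formula on this cut gives
\[
m_k=\int r^k\varrho(r)\,dr,\qquad\varrho=\frac{\sqrt3}{2\pi}|\chi|^{1/3}\ \text{ on }[r_3,r_1],\qquad\varrho=0\ \text{ elsewhere}.
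\]
So $m_k>0$ for even $k$.

For odd $k$, note that $\chi(r)^2-\chi(-r)^2=4r(r^2+E_2)(b^3-E_1r^2)$. The product of the last two factors is concave in $r^2$ and nonnegative at $r=|r_3|$. For $r>|r_3|$ we have $\varrho(-r)=0$. So there is $r_*\ge0$ with $(r-r_*)(\varrho(r)-\varrho(-r))\ge0$ for all $r>0$. For odd $k\ge3$ it follows that
\[
m_k-r_*^{k-1}m_1=\int_0^\infty(r^{k-1}-r_*^{k-1})\,r\,(\varrho(r)-\varrho(-r))\,dr\ge0.
\]

It remains to show $m_1>0$. Put $\tau=b/s^2\in(0,6]$. The binomial series gives $m_1=\frac5{81}E_1^3-\frac29E_1E_2-\frac13b^3=9s^6R$, where
\[
R=3(\tau^2-15\tau+45)+2(9-\tau)\Big(\frac{(s^2-1)^3}{s^4}+\tau\,\frac{s^2-1}{s^2}\Big).
\]
If $\tau\le4$, both terms are positive. Let $\tau>4$. We have $\tau\le2s+3-s^{-2}$. The right side increases with $s$, equals $4$ at $s=1$ and exceeds $6$ at $s=1.7$. For fixed $\tau$, $R$ increases with $s$. So it suffices to treat $\tau=2s+3-s^{-2}$ with $s=1+t$ and $0<t<0.7$. In that case
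\[
s^4R=3+8t+9t^2-13t^4-18t^5-12t^6-4t^7.
\]
This polynomial divided by $t^3$ is decreasing, and the polynomial exceeds $5$ at $t=0.7$. Hence $R>0$.
\end{proof}

For $a\ge1$ we use Clausen's formula to produce squares, a device of Askey and Gasper \cite{ag76}.

\begin{lemma}\label{lem:clausen}
Let $0\le y\le1$ and $\zeta=-4yZ/(1-Z)^2$. For every integer $j\ge0$, the series $F_j(\zeta)/(1-Z)$ in $Z$ is positive.
\end{lemma}
\begin{proof}
Frullani's integral gives
\[
\log\frac{(\frac13)_k(\frac23)_k}{(\frac12)_k^2}=-\int_0^\infty(1-e^{-kt})\,\frac{(e^{-t/6}-e^{-t/3})^2}{t(1-e^{-t})}\,dt.
\]
So this quotient is $\E e^{-kT}$ for a compound Poisson variable $T\ge0$ with infinite support. The numbers $k!/(j+1)_k$ are the moments of a beta variable, or of the constant $1$ if $j=0$. Let $V\in[0,1]$ be the product of $e^{-T}$ and an independent copy of that variable. Then $F_j(\zeta)=\E\,{}_2F_1(\frac12,\frac12;1;V\zeta)$. Hence the coefficient of $Z^n$ in $F_j(\zeta)/(1-Z)$ is
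\[
\E\,{}_3F_2(-n,n+1,\tfrac12;1,1;Vy)=\E\,P_n\big(\sqrt{1-Vy}\,\big)^2>0,
\]
by Clausen's formula for the Legendre polynomial $P_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:diag}, $\delta_1=6(1-a)-b$. For $a<-3$ we have $6(1-a)<b_*(a)$. Together with the quoted theorem of \cite{bmps}, this proves necessity. For sufficiency we distinguish three cases.

\emph{Case $0\le a<1$.} Put $h=h_{a,b_*(a)}$. Then $h_{a,b}=\sum_j(b_*(a)-b)^jX^jh^{j+1}$ is positive.

\emph{Case $a<0$.} If $b\le0$, the geometric series shows that $h_{a,b}$ is positive. Let $b>0$. Ramanujan's transformation \cite{bb} states that
\[
F_0\Big(1-\Big(\frac{1-x}{1+2x}\Big)^3\Big)=(1+2x)F_0(x^3).
\]
With $x=(P-S)/(P+2S)$, Lemma \ref{lem:diag} becomes
\[
\delta(X)=\frac3{P+2S}\,F_0\Big(\Big(\frac{P-S}{P+2S}\Big)^3\Big).
\]
By Lemma \ref{lem:cube},
\[
P-S=9(1-a)X+\sum_km_kX^{k+2},\qquad\frac{P+2S}3=1-\delta_1X-\frac23\sum_km_kX^{k+2}.
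\]
So both factors of $\delta(X)$ are nonnegative. Since $m_0,m_1>0$, we get $\delta_n>0$ for all $n\ge2$.

\emph{Case $a\ge1$.} Assume only that $B=-b\ge a^3$. Put $Z=BX$ and
\[
y=\frac{27\big((2a-1)B-a^3\big)}{8B^2}\ge0,\qquad\eta=\frac{27(B-a^3)}{2B^2}\ge0.
\]
We have $y\le1$, because the quadratic $8B^2-27(2a-1)B+27a^3$ in $B$ has discriminant $-27(2a-3)^2(8a-3)\le0$. With $\zeta$ as in Lemma \ref{lem:clausen},
\[
\frac{27XY}{P^3}=\zeta+\eta\,\frac{Z(1+Z)}{(1-Z)^3}.
\]
Euler's transformation gives $F_0^{(j)}(\zeta)=\frac{(1/3)_j(2/3)_j}{j!}(1-\zeta)^{-j}F_j(\zeta)$. Taylor's formula at $\zeta$ therefore yields
\[
\delta(X)=\sum_{j\ge0}\frac{(\frac13)_j(\frac23)_j}{j!^2}\,(\eta J)^j\,\frac{F_j(\zeta)}{1-Z},\qquad J=\frac{Z(1+Z)}{(1-Z)^3(1-\zeta)}.
\]
Write $y=\sin^2\phi$. Then
\[
J=\frac{Z(1+Z)}{(1-Z)(1-2Z\cos2\phi+Z^2)}=\sum_{n\ge1}\frac{\sin^2n\phi}{\sin^2\phi}\,Z^n,
\]
with coefficients $n^2$ if $y=0$. By Lemma \ref{lem:clausen}, every term of the sum over $j$ is nonnegative, and the term $j=0$ is positive.
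\end{proof}

\section{Limits of the results}\label{sec:limits}

\paragraph{The reduction is special.} Proposition \ref{prop:red} does not extend to all symmetric multiaffine denominators. For $a>1$ and $b\le-a^3$, the diagonal of $h_{a,b}$ is positive by Theorem \ref{thm:three}. However, $h_{a,b}(x_1,x_2,0)$ has negative coefficients \cite[\S2]{sz}.

\paragraph{Straub's conjecture.} Straub \cite[Conjecture 1]{straub} conjectured that $h_{a,b}$ is positive exactly when $a\le1$, $b<6(1-a)$ and $b\le b_*(a)$. Straub and Zudilin \cite[Conjecture 3.2]{sz} conjectured that for $a\le1$ it is positive whenever its diagonal is. Theorem \ref{thm:three} proves the diagonal part of the first conjecture and shows that the two are equivalent. It does not decide the off-diagonal coefficients for $a<0$.

\section{Open problems}

\paragraph{Off-diagonal coefficients.} Find a substitute for \eqref{eq:three} that applies to $h_{a,b}$ with $a<0$. A reduction to the diagonal would now prove Straub's conjecture.

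\paragraph{Other exponents.} Determine when $h_{a,b}^\beta$ has a nonnegative diagonal. Theorem \ref{thm:three} answers this for $\beta=1$. Theorem \ref{thm:main} and Proposition \ref{prop:red} answer it for $a=0$.

\paragraph{Other monomials.} Let $\alpha_1,\dots,\alpha_d$ be positive integers with sum $D+1$. If $(1-e_1+cx^\alpha)^{-\beta}$ is nonnegative, then the coefficient of $x^\alpha$ and the substitution $x_i=\alpha_ix$ give
\[
c\le\min\Big\{\frac{(\beta+1)_D}{\prod_i\alpha_i!},\ \frac{D^D}{\prod_i\alpha_i^{\alpha_i}}\Big\}.
\]
Decide whether this condition is sufficient.

\section*{AI-use disclosure}
The proofs and the text were produced by Claude (Anthropic). They have not been machine-verified or refereed.

\end{document}
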